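\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\HH}{H}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\Ad{\mathbf{A}}
\newcommand\sA{\mathscr{A}}
\newcommand\sB{\mathscr{B}}
\newcommand\sE{\mathscr{E}}
\newcommand\fp{\mathfrak{p}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bu{\mathbf{u}}
\newcommand\bchi{\boldsymbol{\chi}}
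\newcommand\Nloc{N_{\mathrm{loc}}}
\newcommand\NBr{N_{\mathrm{Br}}}
\newcommand\Nobs{N_{\mathrm{obs}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Soluble fibres in pencils]{The Brauer--Manin obstruction and the number of soluble fibres in a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the fibres with no Brauer--Manin obstruction in a pencil of rationally connected varieties over $\QQ$ whose non-split members lie over rational points. We find the exact order of magnitude, settling a problem left open by Loughran and Matthiesen, and we obtain an asymptotic formula when the non-reduced members also lie over rational points. For an arbitrary rationally connected pencil we bound the number of obstructed fibres, with an exponent which we show to be sharp in many cases. For pencils of homogeneous spaces this gives unconditional asymptotic formulae for rational solubility and for failures of the Hasse principle.
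\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rational points in pencils}
By a \emph{pencil} we mean a morphism $\pi:V\to\PP^1$ over $\QQ$, where $V$ is a smooth projective variety and the generic fibre $V_\eta$ is geometrically integral and rationally connected. Among the $x\in\PP^1(\QQ)$ of naive height $H(x)\le B$ with $V_x$ smooth, let
$$N(\pi,B)\le \NBr(\pi,B)\le \Nloc(\pi,B)$$
count those for which $V_x(\QQ)$, the Brauer--Manin set $V_x(\Ad)^{\Br}$, and the set of adelic points $V_x(\Ad)$ are non-empty, respectively. A conjecture of Colliot-Th\'el\`ene \cite[Conj.~14.1.2]{CTS21} predicts that $N=\NBr$. This is known for many classes of fibres.

The study of these functions goes back to Serre's work on conics \cite{Ser90}. Loughran and Smeets \cite{LS16} proved that
\begin{equation}\label{eq:LS}
\Nloc(\pi,B)\ll \frac{B^2}{(\log B)^{\Delta(\pi)}},
\end{equation}
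with an exponent recalled in Definition \ref{def:delta}. Loughran and Matthiesen \cite[Thm.~1.1]{LM} showed that \eqref{eq:LS} is sharp if the non-pseudo-split fibres lie over rational points and some smooth fibre is everywhere locally soluble. Later advances such as \cite{LRS,CKR,Sof26} also concern local solubility, or fibres which satisfy the Hasse principle.

Much less is known about $N$ and $\NBr$. Suppose that the non-split fibres lie over rational points. Harpaz and Wittenberg \cite{HW16} proved that $\NBr(\pi,B)\to\infty$ if $V(\Ad)^{\Br}\ne\emptyset$; see \cite{Kai,AW} for recent qualitative results of this type. The quantitative version \cite[Thm.~1.5]{LM} in general falls short of \eqref{eq:LS} by a power of $\log B$, and \cite[Rem.~1.8]{LM} raises the problem of improving the exponent. Our first theorem determines it.

\begin{theorem}\label{thm:order}
Let $\pi:V\to\PP^1$ be a pencil whose non-split fibres lie over rational points. If $V(\Ad)^{\Br}\neq\emptyset$, then
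$$\NBr(\pi,B)\asymp \frac{B^2}{(\log B)^{\Delta(\pi)}}.$$
In particular, the same holds for $N(\pi,B)$ if the Brauer--Manin obstruction accounts for all failures of the Hasse principle among the smooth fibres.
\end{theorem}

The condition on $V(\Ad)^{\Br}$ is necessary, since otherwise $\NBr(\pi,B)=0$. Singular fibres which are split may lie over points of any degree. If these fibres are reduced, then the proportion of locally soluble fibres with no obstruction tends to a positive limit.

\begin{theorem}\label{thm:asymp}
Let $\pi:V\to\PP^1$ be a pencil whose non-split fibres and non-reduced fibres all lie over rational points. If $V(\Ad)^{\Br}\neq\emptyset$, then there are constants $0<c_{\mathrm{Br}}\le c_{\mathrm{loc}}$ such that
$$\NBr(\pi,B)\sim \frac{c_{\mathrm{Br}}B^2}{(\log B)^{\Delta(\pi)}},\qquad
\Nloc(\pi,B)\sim \frac{c_{\mathrm{loc}}B^2}{(\log B)^{\Delta(\pi)}}.$$
\end{theorem}

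\begin{example}\label{ex:half}
Let $P\in\QQ[t]$ be non-constant and separable, with only rational roots. The equation
$$(x_1^2-13x_2^2)(y_1^2-17y_2^2)(z_1^2-221z_2^2)=P(t)$$
is everywhere locally soluble for all $t\in\QQ$. We check in \S\ref{sec:example} that it has a rational solution for asymptotically half of all $t$, ordered by height.
\end{example}

\subsection{Counting failures of the Hasse principle}
Let $\Nobs=\Nloc-\NBr$. Counts of this kind have been made for particular families, for example in \cite{BB14,BN16,San23}, and sufficient conditions for the obstructed fibres to have density zero are given in \cite{BBL16,Bri18}. We attach an exponent to this problem for every pencil.

The group $\Br V_\eta/\Br\QQ(t)$ is finite \cite[Lem.~8.6]{HW16}. Fix a finite subgroup $\sA\subset\Br V_\eta$ which maps onto it. For a closed point $\theta\in\PP^1$, let $k_\theta$ be the residue field, $\Gamma_\theta$ its absolute Galois group, and $Y_\theta$ the smooth locus of $V_\theta$. The residues along $Y_\theta$ of a subgroup $\sB\subset\sA$ form an element of
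$$\Hom(\sB,\HH^1(Y_\theta,\QQ/\ZZ))=\HH^1(Y_\theta,\sB^\vee),\qquad \sB^\vee=\Hom(\sB,\QQ/\ZZ).$$
We call the corresponding $\sB^\vee$-torsor over $Y_\theta$ the \emph{residue torsor}. The groups $\Gamma_\theta$ and $\sB^\vee$ have commuting actions on its geometric connected components.

\begin{definition}\label{def:delta}
Let $C_\theta(\sB)$ be the set of $\sigma\in\Gamma_\theta$ for which there is exactly one $g\in\sB^\vee$ such that $g^{-1}\sigma$ fixes a geometric component of the residue torsor. Let $\delta_\theta(\sB)$ be its measure, and put
$$\Delta(\sB)=\sum_\theta(1-\delta_\theta(\sB)).$$
The exponent in \eqref{eq:LS} is $\Delta(\pi)=\Delta(0)$. We say that $\sB$ \emph{obstructs} $V_x$ if $V_x(\Ad)\ne\emptyset$ and $V_x(\Ad)^\sB=\emptyset$. Let $\omega(\pi)$ be the least value of $\Delta(\sB)$ among the subgroups $\sB\subset\sA$ which obstruct infinitely many fibres, with $\omega(\pi)=\infty$ if there are none.
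\end{definition}

For lower bounds we use the following condition.
\begin{itemize}
\item[(R)] If $\deg\theta>1$, then $V_\theta$ is split and reduced, and $\delta_\theta(\sA)=1$.
\end{itemize}
Smooth fibres are geometrically simply connected, so (R) holds whenever the singular fibres lie over rational points.

\begin{theorem}\label{thm:fail}
Let $\pi:V\to\PP^1$ be any pencil.
\begin{enumerate}
\item If $\omega(\pi)=\infty$, then $\Nobs(\pi,B)\ll B$. Otherwise
$$\Nobs(\pi,B)\ll \frac{B^2(\log\log B)^{|\sA|}}{(\log B)^{\omega(\pi)}}.$$
\item Suppose that $\omega(\pi)<\infty$, that \emph{(R)} holds, and that $\delta_\theta(\sA)>0$ for all $\theta$. Then
$$\Nobs(\pi,B)\gg \frac{B^2}{(\log B)^{\omega(\pi)}}.$$
\item In Theorem \ref{thm:asymp}, we have $c_{\mathrm{Br}}=c_{\mathrm{loc}}$ if and only if $\omega(\pi)>\Delta(\pi)$.
\end{enumerate}
\end{theorem}

In two important cases we can be more precise.

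\begin{theorem}\label{thm:hom}
Let $\pi$ be a pencil satisfying \emph{(R)}. Suppose that either
\begin{enumerate}
\item[(a)] $V_\eta$ is birational to a homogeneous space of a connected linear algebraic group with connected geometric stabilisers, or
\item[(b)] $\Br V_\eta/\Br\QQ(t)$ has order $2$.
\end{enumerate}
Then either $\Nobs(\pi,B)\ll B^{3/2}$, or there are $c>0$ and $\sB\subset\sA$ with
$$\Nobs(\pi,B)\sim \frac{cB^2}{(\log B)^{\Delta(\sB)}}.$$
\end{theorem}

In case (a), a theorem of Borovoi \cite{Bor96} gives $N=\NBr+O(1)$. All of the above then become unconditional statements about rational points. For instance we have the following, where the case of a number field $E$ and $P(t)=t$ is due to Browning and Newton \cite{BN16}.

\begin{corollary}\label{cor:norm}
Let $E$ be a product of number fields and let $P\in\QQ[t]$ be a non-zero polynomial with only rational roots. Consider the equation $\mathrm{N}_{E/\QQ}(y)=P(t)\neq0$, for $t\in\QQ$ of height at most $B$.
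\begin{enumerate}
\item If it is soluble for one $t$, then the number of $t$ for which it is soluble is asymptotic to $cB^2/(\log B)^{\Delta(\pi)}$. Here $c>0$ and $\pi$ is a smooth projective model of the family.
\item The number of $t$ for which it fails the Hasse principle is either $O(B^{3/2})$, or asymptotic to $c'B^2/(\log B)^{\omega}$ for some $c'>0$ and $\omega\in\QQ$.
\end{enumerate}
\end{corollary}

\subsection{Methodology and structure of the paper}
The proof in \cite{LM} looks for fibres on which the Brauer classes vanish at each prime dividing certain linear forms. This is a sieve condition, and it costs a power of $\log B$. We impose no condition at these primes beyond local solubility, and study the sum of the local invariants instead.

The classes in $\sA$ are of two kinds. Those of the first kind take several values at a positive proportion of the primes of bad reduction, and they almost never contribute to an obstruction. This phenomenon was found by Harari \cite{Har94} and used statistically in \cite{BBL16,Bri18}. The remaining classes form a subgroup $\sA_0$, and their sums of invariants are additive functions of the values of linear forms. At a split fibre of any degree, Artin reciprocity makes this function locally constant. At a non-split fibre it gives a complex-valued frobenian multiplicative function, which either comes from a Dirichlet character or oscillates. Those coming from characters correspond to Brauer classes on the affine cone, and Harari's formal lemma disposes of them.

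The analytic input is prepared in \S\ref{sec:frob}. It rests on Matthiesen's theorem on linear correlations \cite{Mat20} and extends \cite[Thm.~1.9]{LM} to the complex-valued functions that we need. In \S\ref{sec:det} we describe the local invariants at large primes, and in \S\ref{sec:dist} we find the distribution of their sum. Theorems \ref{thm:order} and \ref{thm:asymp} are proved in \S\ref{sec:sol}, and the remaining results in \S\ref{sec:fail}.

We do not remove the hypothesis on the non-split fibres, although Theorem \ref{thm:general} weakens it. Nor do we determine the power of $\log\log B$ in Theorem \ref{thm:fail}.

\subsection{Notation and terminology}
A fibre is \emph{split} if its smooth locus has a geometrically connected component. It is \emph{pseudo-split} if $\delta_\theta(0)=1$. Profinite groups carry their Haar probability measure, and $\mathrm{e}(t)=\exp(2\pi it)$. We identify primitive Dirichlet characters with characters of $\Gal(\bar\QQ/\QQ)$. For $J\subset\sA^\vee$ we write $J|_\sB$ for its image in $\sB^\vee$.

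Signs are chosen so that the local invariant of a tamely ramified Brauer class is its residue evaluated at Frobenius, and so that $\inv_\fp(\chi,a)=v_\fp(a)\chi(\Frob_\fp)$ for unramified $\chi$. Implied constants may depend on $\pi$ and $\sA$.

\section{Frobenian multiplicative functions evaluated at linear forms}\label{sec:frob}

\subsection{An upper bound sieve}
We use the following variant of the sieve bounds in \cite{Ser90,LS16}.

\begin{lemma}\label{lem:sieve}
Let $k\geq0$ and $K\geq 1$. For each prime $\ell$, let $Z_\ell\subset(\ZZ/\ell^2\ZZ)^2$ have density $\omega_\ell\le K/\ell$. Let $Q\subset\RR^2$ be an axis-parallel square of side $B\ge16$, and let $1\le q\le B^{1/4}$, $\by\in\ZZ^2$ and $16\le z\le\infty$. Consider the $\bx\in Q\cap(\by+q\ZZ^2)$ which reduce into $Z_\ell$ for at most $k$ primes $\ell\nmid q$, none of them exceeding $z$. Their number is
$$\ll_{k,K}\frac{B^2}{q^2}\,(\log\log\min(z,B))^k\exp\Big(-\sum_{\ell\le B,\ \ell\nmid q}\omega_\ell\Big).$$
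\end{lemma}
\begin{proof}
We only use the primes $\ell\nmid q$ with $2K<\ell\le B^{1/(40k+40)}$, which changes the sum of the $\omega_\ell$ by $O(1)$. Let $d$ be the product of those for which $\bx$ reduces into $Z_\ell$. Given $d$, the vector $\bx$ lies in one of $d^4\prod_{\ell\mid d}\omega_\ell$ classes modulo $qd^2$. Put $X=B/(qd^2)\ge B^{1/2}$.

For squarefree $m$ coprime to $qd$, each class contains $X^2\prod_{\ell\mid m}\omega_\ell+O(m^4X)$ points of $Q$ which reduce into $Z_\ell$ for all $\ell\mid m$. The upper bound sieve \cite[Lem.~6.3]{IK04} of level $B^{1/20}$ therefore bounds the contribution of each class by $O(X^2\exp(-\sum\omega_\ell))$. Finally $\sum_d\prod_{\ell\mid d}\omega_\ell\ll(\log\log\min(z,B))^k$.
\end{proof}

\begin{corollary}\label{cor:tail}
Suppose also that $\sum_{\ell\le B}\omega_\ell=\Delta\log\log B+O(1)$, and let $L$ be a primitive integral linear form. Consider the $\bx\in\ZZ^2\cap[-B,B]^2$ which avoid every $Z_\ell$, have $L(\bx)\ne0$, and satisfy $p\mid\bx$ or $p^2\mid L(\bx)$ for some prime $p>z$. Their number is
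$$\ll \Big(\frac1z+\frac1{\log B}\Big)\frac{B^2}{(\log B)^\Delta}.$$
\end{corollary}
\begin{proof}
A prime $p\le(\log B)^{\Delta+1}$ contributes $O(p^{-2}B^2(\log B)^{-\Delta})$, by Lemma \ref{lem:sieve} applied to $O(p^2)$ classes modulo $p^2$. A larger prime trivially contributes $O(B^2/p^2)$.
\end{proof}

\subsection{The result}
Let $T$ be a finite set of places of $\QQ$ containing $\infty$. For $n\in\QQ^*$ put $n^T=|n|\prod_{p\in T}p^{-v_p(n)}$. If the conductor of a Dirichlet character $\chi$ is composed of primes in $T$, then $n\mapsto\chi(n^T)$ extends to a locally constant character $\chi^T$ of $\prod_{v\in T}\QQ_v^*$.

\begin{definition}
Let $K/\QQ$ be a finite Galois extension unramified outside $T$. Let $f$ be a non-zero class function on $\Gal(K/\QQ)$ whose values have modulus $0$ or $1$. The associated \emph{$T$-detector} is the even completely multiplicative function $\rho$ with $\rho(p)=1$ for $p\in T$ and $\rho(p)=f(\Frob_p)$ otherwise. We write $\delta(\rho)$ for the mean of $|f|$, and $E(\rho)$ for the set of characters of $\Gal(\bar\QQ/\QQ)$ which agree with $f$ wherever $f\neq0$.
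\end{definition}

An element of $E(\rho)$ is constant on a coset of $\Gal(\bar\QQ/K)$, so it factors through $\Gal(K/\QQ)$. The set $E(\rho)$ may be empty.

A \emph{$T$-box} is a product $\Omega=\prod_{v\in T}\Omega_v$, where $\Omega_\infty\subset[-1,1]^2$ is a closed axis-parallel square and $\Omega_p\subset\ZZ_p^2$ is a residue class of primitive vectors modulo a power of $p$. Let $\Omega(B)$ be the set of primitive $\bx\in\ZZ^2\cap B\Omega_\infty$ which lie in every $\Omega_p$.

\begin{theorem}\label{thm:frob}
Let $L_1,\dots,L_r$ be primitive, pairwise non-proportional, integral binary linear forms, with $r\ge2$. Suppose that $T$ contains all primes up to $r$. Let $\rho_1,\dots,\rho_r$ be $T$-detectors and put $\Delta=\sum_j(1-\delta(\rho_j))$. Let $\Omega$ be a $T$-box such that no $L_j$ has a zero on any $\Omega_v$, and such that $\chi^T\circ L_j$ is constant on $\Omega$ for all $j$ and $\chi\in E(\rho_j)$. Then
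$$\sum_{\bx\in\Omega(B)}\prod_{j=1}^r\mu^2(L_j(\bx)^T)\rho_j(L_j(\bx))
=(c\,\Xi\vol(\Omega)+o(1))\frac{B^2}{(\log B)^\Delta},$$
where $c>0$ depends only on $T$, the $L_j$ and the $|\rho_j|$, and
$$\Xi=\prod_{j=1}^r\sum_{\chi\in E(\rho_j)}\chi^T(L_j(\Omega)).$$
\end{theorem}

\subsection{Set-up and verification}
For a multiplicative function $h$ with $|h|\le1$, write
$$S_h(X;q,A)=\frac qX\sum_{\substack{n\le X\\ n\equiv A\bmod q}}h(n),\qquad
E_h(X;q)=\frac{q}{\phi(q)\log X}\prod_{p\le X,\ p\nmid q}\Big(1+\frac{|h(p)|}p\Big).$$
Call $q$ an \emph{$(N,C)$-modulus} if $q\le(\log N)^C$ and every prime below $\log\log N$ divides $q$. The function $h$ lies in Matthiesen's class $\mathcal F$ if $\sum_{p\le X}|h(p)|\log p\gg X$ for large $X$ and if, for each $C$,
$$S_h(X;q,A)=S_h(N;q,A)+o(E_h(N;q))$$
uniformly for $N(\log N)^{-C}<X<N$, for $(N,C)$-moduli $q$ and for $A$ coprime to $q$. We use the following form of her theorem.

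\begin{theorem}[{\cite[Thm.~2.1]{Mat20}, \cite[Thm.~3.10]{LM}}]\label{thm:Mat}
Let $r\geq 2$ and $h_1,\dots,h_r\in\mathcal F$. Let $\psi_1,\dots,\psi_r\in\ZZ[u_0,u_1]$ have degree one, with pairwise independent linear parts. Let $\mathfrak K\subset[-1,1]^2$ be convex of positive area, with $0<\psi_j\le N$ on $N\mathfrak K$ for all large $N$. For each $\varepsilon>0$ there are $C,C'>0$ and $(N,C)$-moduli $W=W(N)$ such that
$$\frac1{\vol(N\mathfrak K)}\sum_{\bu\in\ZZ^2\cap N\mathfrak K}\prod_jh_j(\psi_j(\bu))
=\int\prod_jh_j(w_j(\bu))\,S_{h_j}(N;W,A_j(\bu))\,\mathrm d\bu+R,$$
with $R\ll(\varepsilon+o(1))\prod_jE_{h_j}(N;1)$. Here $\bu\in\prod_{p\mid W}\ZZ_p^2$, and $\psi_j(\bu)=w_j(\bu)A_j(\bu)$ with $A_j(\bu)$ a unit and $w_j(\bu)\in\NN$ composed of primes dividing $W$. The integral is restricted to $\max_jw_j(\bu)\le(\log N)^{C'}$.

If the $h_j$ are non-negative $T$-detectors, then $W$ may be taken divisible by the conductors of all characters in the sets $E(h_j)$.
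\end{theorem}

In the references the integral is written as a sum over the values of $w_j$ and $A_j\bmod W$. The next lemma shows that $T$-detectors lie in $\mathcal F$. For non-negative functions, compare \cite[\S3]{LM}.

\begin{lemma}\label{lem:mean}
Let $\rho$ be a $T$-detector, let $\delta=\delta(\rho)$ and fix $C$. Uniformly for $N^{1/2}\le X\le N$, for $(N,C)$-moduli $q$ and for $A$ coprime to $q$, we have
$$S_\rho(X;q,A)=\Big(\sum_{\substack{\chi\in E(\rho)\\ \operatorname{cond}\chi\mid q}}\chi(A)+o(1)\Big)\frac1{\Gamma(\delta)}\Big(\frac{\phi(q)}q\log X\Big)^{\delta-1}.$$
Moreover $E_\rho(N;q)\asymp(\phi(q)q^{-1}\log N)^{\delta-1}$. Hence $\rho\in\mathcal F$.
\end{lemma}
\begin{proof}
The series $\sum_p(|\rho(p)|-\delta)/p$ converges by the Chebotarev density theorem, and
\begin{equation}\label{eq:bigp}
\sum_{p\mid q,\ p\ge\log\log N}\frac1p\le\frac{C}{\log\log\log N}.
\end{equation}
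This gives the estimate for $E_\rho$. Now expand the congruence $n\equiv A$ in characters $\xi$ modulo $q$, and let $\xi^*$ be the primitive character inducing $\xi$.

Suppose that $\xi^*$ does not factor through $\Gal(K/\QQ)$. Write $f$ as a linear combination of characters induced from cyclic subgroups. After twisting by $\bar\xi^*$, these give non-trivial Hecke characters of subfields of $K$, with conductors of norm $(\log N)^{O(1)}$. The Siegel--Walfisz theorem for these fields \cite{Gol70} gives
$$\sum_{p\le Y}\rho(p)\bar\xi(p)\ll_D Y(\log N)^{-D}\qquad\text{for } Y\ge Y_0=\exp(\sqrt{\log N}),$$
for every $D$. The integers $n\le X$ with no prime factor above $Y_0$ number $O(X(\log N)^{-D})$. Write any other $n$ as $mp$, with $p$ its largest prime factor, and sum over $p$ first. We obtain $\sum_{n\le X}\rho(n)\bar\xi(n)\ll X(\log N)^{1-D}$. For large $D$, all these $\xi$ together are negligible.

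There remain finitely many $\xi^*$. Let $h=\rho\bar\xi^*$ and let $\kappa$ be the mean of $f\bar\xi^*$. The Selberg--Delange theorem \cite[Thm.~1]{GK19} for the fixed function $h$, followed by M\"obius inversion over the divisors of $q$, gives
\begin{align*}
\frac1X\sum_{\substack{n\le X\\(n,q)=1}}h(n)
={}&\frac{(\log X)^{\kappa-1}}{\Gamma(\kappa)}\Big(\frac{\phi(q)}q\Big)^{\kappa}\prod_{p\nmid q}\Big(1-\frac{h(p)}p\Big)^{-1}\Big(1-\frac1p\Big)^\kappa\\
&+O\big((\log X)^{\re\kappa-2}(\log\log N)^2\big).
\end{align*}
The product is $1+o(1)$ by \eqref{eq:bigp}. If $\xi^*\in E(\rho)$, then $\kappa=\delta$ and we obtain the stated term. Otherwise $\re\kappa<\delta$, and the contribution is negligible because $q/\phi(q)\ll\log\log N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:frob}}
After changing signs we may assume that each $L_j$ is positive on $\Omega_\infty$. We may also take $B$ to be an integer. Fix $z$ larger than the primes in $T$. Let $M$ be a power of $\prod_{p\le z}p^2$ such that each $\Omega_p$ is a union of classes modulo $M$. For $\by\in\ZZ^2$ lying in every $\Omega_p$, put $\psi_j(\bu)=L_j(M\bu+\by)$ and
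$$\beta_p(\by)=\vol\{\bu\in\ZZ_p^2:\ p\nmid\psi_j(\bu)\text{ whenever }\rho_j(p)=0\}.$$
For $p>z$ we have $\beta_p(\by)=1-\#\{j:\rho_j(p)=0\}/p+O(p^{-2})$. So the product
$$\mathfrak S(\by)=\prod_j\Gamma(\delta(\rho_j))^{-1}\prod_p\beta_p(\by)(1-1/p)^{-\Delta}$$
converges, by Chebotarev. We claim that
\begin{equation}\label{eq:class}
\sum_{\substack{\bx\in B\Omega_\infty\\ \bx\equiv\by\bmod M}}\prod_j\rho_j(L_j(\bx))
=\Big(\Xi\,\mathfrak S(\by)\frac{\vol(\Omega_\infty)}{M^2}+o(1)\Big)\frac{B^2}{(\log B)^\Delta}.
\end{equation}

Up to $O(B)$, the left side is the sum in Theorem \ref{thm:Mat} with $N=DB$ and $\mathfrak K=\Omega_\infty/(DM)$, for a large fixed integer $D$. We have
$$\int w_j(\bu)^{1/2}\,\mathrm d\bu\ll\prod_{p\mid W}(1+O(p^{-1/2}))=(\log N)^{o(1)}.$$
So the restriction on the $w_j$ excludes a set of measure at most $(\log N)^{-C'/2+o(1)}$. By Lemma \ref{lem:mean} the integrand is $O((\log N)^{-\Delta}(\log\log N)^r)$, and the restriction can be dropped. Note also that
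\begin{equation}\label{eq:int}
\int\prod_j|\rho_j(w_j(\bu))|\,\mathrm d\bu=\prod_{p\mid W}\beta_p(\by)\ll\Big(\frac{\phi(W)}W\Big)^\Delta.
\end{equation}

If some $E(\rho_j)$ is empty, then $\Xi=0$. Lemma \ref{lem:mean} and \eqref{eq:int} show that the integral is $o((\log N)^{-\Delta})$. Letting $\varepsilon\to0$ gives \eqref{eq:class}.

Otherwise choose $\chi_j\in E(\rho_j)$. Then $\rho_j=\chi_j^T|\rho_j|$ and $E(\rho_j)=\chi_jE(|\rho_j|)$. Since $\chi_j^T\circ L_j$ is constant on $\Omega$, we may assume that all $\rho_j\ge0$. We may then take $W$ divisible by the relevant conductors. If $\chi\in E(\rho_j)$ and $\rho_j(w_j(\bu))\neq0$, then $\chi(w_j(\bu)^T)=1$, and hence $\chi(A_j(\bu))=\chi^T(L_j(\Omega))$. By Lemma \ref{lem:mean}, the integral equals
$$(\Xi+o(1))\prod_j\Gamma(\delta(\rho_j))^{-1}\Big(\frac{\phi(W)}W\log N\Big)^{-\Delta}\prod_{p\mid W}\beta_p(\by).$$
Together with \eqref{eq:bigp}, this proves \eqref{eq:class}.

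Now sum \eqref{eq:class} over the classes $\by\bmod M$ which lie in every $\Omega_p$, and which satisfy $p\nmid\by$ and $p^2\nmid L_j(\by)$ for all $j$ and all $p\le z$ outside $T$. Corollary \ref{cor:tail} allows us to impose these last conditions for $p>z$ too, with an error $O(z^{-1}B^2(\log B)^{-\Delta})$. Letting $z\to\infty$ gives the theorem, with
$$c=\prod_j\Gamma(\delta(\rho_j))^{-1}\prod_p\beta_p^*(1-1/p)^{-\Delta}.$$
Here $\beta_p^*=1$ for $p\in T$. For $p\notin T$, it is the measure of the primitive $\bx\in\ZZ_p^2$ with $v_p(L_j(\bx))\le|\rho_j(p)|$ for all $j$. This is positive because $p>r$, so $c>0$. \qed

\section{Detectors for the Brauer--Manin obstruction}\label{sec:det}

\subsection{Set-up}
Choose a dense open $U\subset\mathbb A^1$ over which $\pi$ is smooth, such that $\sA\subset\Br V_U$. Let $\Theta=\PP^1\setminus U$ and let $\Theta_1$ be its set of rational points. We may assume that $|\Theta_1|\ge2$. For $\theta\in\Theta_1$, let $L_\theta$ be a primitive integral linear form vanishing at $\theta$. For the other $\theta\in\Theta$, let $L_\theta=x_0-\tau_\theta x_1$, where $\tau_\theta\in k_\theta$ is the value of $t=x_0/x_1$. We write $\bx$ for a primitive integer vector representing $x\in U(\QQ)$.

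For $x\in U(\QQ_v)$, let $I_v(x)\subset\sA^\vee$ be the set of characters $\alpha\mapsto\inv_v\alpha(P)$, with $P\in V_x(\QQ_v)$. The evaluation of a Brauer class is locally constant, and $V_U(\QQ_v)\to U(\QQ_v)$ is open and closed. Hence $I_v$ is locally constant. For $x\in U(\QQ)$ we form the sumset
$$I(x)=\sum_vI_v(x),$$
in which almost all terms are $\{0\}$. Then $V_x(\Ad)\ne\emptyset$ if and only if $I(x)\ne\emptyset$, and $V_x(\Ad)^\sB\neq\emptyset$ if and only if $0\in I(x)|_\sB$.

The map $\sA\to\Br V_x/\Br\QQ$ is surjective for $x$ outside a thin set \cite[Prop.~4.1]{HW16}. A thin set has $O(B)$ points of height at most $B$ \cite[\S9.7]{Ser97}. Thus
\begin{equation}\label{eq:thin}
\NBr(\pi,B)=\#\{x\in U(\QQ):H(x)\le B,\ 0\in I(x)\}+O(B).
\end{equation}

Let $Y'_\theta\to Y_\theta$ be the residue torsor of $\sA$. Let $K_\theta/k_\theta$ be the Galois extension cut out by the action on its geometric components. For $\sigma\in\Gamma_\theta$, put
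$$I_\theta(\sigma)=\{g\in\sA^\vee:\ \sigma Z=gZ\text{ for some geometric component $Z$ of }Y_\theta'\}.$$
This depends only on the conjugacy class of $\sigma$ in $\Gal(K_\theta/k_\theta)$. The residue torsor of $\sB$ is $Y'_\theta/\sB^\perp$. So $\sigma\in C_\theta(\sB)$ if and only if $I_\theta(\sigma)|_\sB$ has exactly one element, which we then call $\varphi_\theta(\sigma)\in\sB^\vee$. By \cite{GHS03} each $Y_\theta$ is non-empty. Hence $1\in C_\theta(0)$ and $\delta_\theta(0)>0$.

\subsection{Large primes}
Let $S$ be a finite set of places containing $\infty$, the primes up to $|\Theta_1|$, those dividing $|\sA|$ and those ramified in some $K_\theta$. We take $S$ so large that:
\begin{itemize}
\item $\pi$ extends to a flat map $\mathcal V\to\PP^1_{\ZZ_S}$, with $\mathcal V$ smooth and projective over $\ZZ_S$;
\item each $\tau_\theta$ is $S$-integral, and the closures $\tilde\theta$ of the $\theta\in\Theta$ are disjoint and \'etale over $\ZZ_S$;
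\item over the complement $\mathcal U$ of the $\tilde\theta$ the fibres are smooth and geometrically integral, and $\sA$ extends to $\Br\mathcal V_{\mathcal U}$;
\item $Y'_\theta$ extends to the residue torsor over the smooth locus $\mathcal Y_\theta$ of $\mathcal V_{\tilde\theta}\to\tilde\theta$, and reduction at each prime induces a bijection on geometric components.
\end{itemize}
For $p\notin S$ and $x\in U(\QQ)$, there is then at most one pair $(\theta,\fp)$, with $\fp\mid p$ a prime of $k_\theta$, for which $v_\fp(L_\theta(\bx))>0$. Such a $\fp$ has degree one. The next lemma combines Harari's computation of local invariants \cite{Har94} with the transversality argument of \cite{LS16}.

\begin{lemma}\label{lem:local}
For $S$ large enough, the following hold for all $p\notin S$ and $x\in U(\QQ)$.
\begin{enumerate}
\item If there is no such pair $(\theta,\fp)$, then $I_p(x)=\{0\}$.
\item If $v_\fp(L_\theta(\bx))=n>0$, then $I_p(x)\supset\{ng:g\in I_\theta(\Frob_\fp)\}$. Equality holds if $n=1$.
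\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) the fibre has a $\QQ_p$-point, by the Lang--Weil estimates \cite{LW54} and Hensel's lemma. Every such point lies in $\mathcal V_{\mathcal U}(\ZZ_p)$, and $\Br\ZZ_p=0$.

In case (2), every $\bar P\in\mathcal Y_\theta(\FF_\fp)$ lifts to a point $P\in V_x(\QQ_p)$. Let $g(\bar P)\in\sA^\vee$ be the element by which Frobenius acts on the fibre of the residue torsor over $\bar P$. Any lift $P$ meets the divisor $\mathcal Y_\theta$ with multiplicity $n$. Functoriality of residues \cite[Thm.~3.7.5]{CTS21} therefore gives
$$\inv_p\alpha(P)=n\langle\alpha,g(\bar P)\rangle\qquad(\alpha\in\sA).$$
A geometric component containing a point above $\bar P$ shows that $g(\bar P)\in I_\theta(\Frob_\fp)$. Conversely, let $g\in I_\theta(\Frob_\fp)$. The twist of the reduced torsor in which Frobenius acts as $g^{-1}\Frob_\fp$ has a geometrically integral component over $\FF_\fp$. For $S$ large this has a rational point by Lang--Weil, and its image $\bar P$ satisfies $g(\bar P)=g$.

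It remains to show that $n\ge2$ if some $P\in V_x(\QQ_p)$ reduces outside $\mathcal Y_\theta$. Stratify $V_\theta\setminus Y_\theta$ by smooth subvarieties. For $S$ large these spread out to smooth $\ZZ_S$-schemes covering $\mathcal V_{\tilde\theta}\setminus\mathcal Y_\theta$. Hensel's lemma then gives $Q\in\mathcal V(\ZZ_p)$ with $Q\equiv P\bmod p$ whose generic point lies in $V_\theta\setminus Y_\theta$. Let $F$ be the pull-back of a local equation for $\tilde\theta$. Both $F$ and $\mathrm dF$ vanish at $Q$, so Taylor expansion gives $n=v_p(F(P))\ge2$.
\end{proof}

We say that $x$ has \emph{type} $(\theta,\sigma)$ at $p\notin S$ if $v_\fp(L_\theta(\bx))=1$ for some $\fp\mid p$ whose Frobenius is conjugate to $\sigma$ in $\Gal(K_\theta/k_\theta)$. This depends only on $\bx\bmod p^2$, and it implies that $I_p(x)=I_\theta(\sigma)$.

Let $Z_p(\sB)$ be the set of primitive classes modulo $p^2$ which have a type $(\theta,\sigma)$ with $\sigma\notin C_\theta(\sB)$. Take it to be empty for $p\in S$. Each prime $\fp$ of degree one accounts for a set of classes of density $p^{-1}+O(p^{-2})$. By Chebotarev, the densities $\omega_p(\sB)$ of the $Z_p(\sB)$ satisfy
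\begin{equation}\label{eq:dim}
\sum_{p\le B}\omega_p(\sB)=\Delta(\sB)\log\log B+O(1).
\end{equation}

\subsection{Fibres over points of higher degree}

\begin{definition}
A subgroup $\sB\subset\sA$ is \emph{admissible} if $\delta_\theta(\sB)>0$ for all $\theta\in\Theta_1$ and if, for all $\theta\in\Theta\setminus\Theta_1$, we have $C_\theta(\sB)=\Gamma_\theta$ and the map $\varphi_\theta:\Gamma_\theta\to\sB^\vee$ is a homomorphism.
\end{definition}

\begin{lemma}\label{lem:higher}
Let $\theta\in\Theta\setminus\Theta_1$ and suppose that $C_\theta(\sB)=\Gamma_\theta$.
\begin{enumerate}
\item If $V_\theta$ is split, then $\varphi_\theta$ is a homomorphism.
\item Suppose that $\varphi_\theta$ is a homomorphism and $V_\theta$ is reduced. For $S$ large enough, $v_\fp(L_\theta(\bx))=n>0$ implies that $I_p(x)|_\sB=\{n\varphi_\theta(\Frob_\fp)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $I_\theta(1)|_\sB=\{0\}$, the group $\sB^\vee$ acts freely on the geometric components of the residue torsor of $\sB$.

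(1) The components above a geometrically connected component of $Y_\theta$ form a single free $\sB^\vee$-orbit, stable under $\Gamma_\theta$. So $\Gamma_\theta$ acts on them through a homomorphism to $\sB^\vee$. Its value at $\sigma$ lies in $I_\theta(\sigma)|_\sB$, and so equals $\varphi_\theta(\sigma)$.

(2) By freeness the residue torsor is geometrically trivial. On a component of $Y_\theta$ with field of constants $k'$, it therefore comes from a homomorphism $\Gal(\bar k_\theta/k')\to\sB^\vee$. As in (1), this is the restriction of $\varphi_\theta$. Thus the residue of $\alpha\in\sB$ along every component of $V_\theta$ is the pull-back of $\langle\alpha,\varphi_\theta\rangle\in\HH^1(k_\theta,\QQ/\ZZ)$.

Choose $\beta\in\Br(\mathbb A^1\setminus\theta)$ with this residue at $\theta$, by corestricting a cyclic algebra. As $V_\theta$ is reduced, purity shows that $\alpha-\pi^*\beta$ extends to $V_{U\cup\theta}$. For $S$ large it extends to $\mathcal V_{\mathcal U\cup\tilde\theta}$. Hence $\alpha(P)=\beta(x)$ for all $P\in V_x(\QQ_p)$. So $I_p(x)|_\sB$ has at most one element, and Lemma \ref{lem:local} identifies it.
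\end{proof}

We now fix $S$ so that these lemmas hold for all subgroups of $\sA$.

\subsection{Classes with non-constant evaluation}
Let $\sA_0$ be the subgroup of those $\alpha\in\sA$ which are constant on each of the sets $I_\theta(\sigma)$. Then $C_\theta(\sA_0)=C_\theta(0)$ for all $\theta$, and
\begin{equation}\label{eq:A0}
\Delta(\sB)=\Delta(\pi)\iff\sB\subset\sA_0.
\end{equation}
The annihilator $\sA_0^\perp$ is generated by the differences of two elements of the same set $I_\theta(\sigma)$.

\begin{lemma}\label{lem:sumset}
Let $J_1,\dots,J_m$ be non-empty subsets of a finite abelian group $G$, and let $G'$ be the stabiliser of $J_1+\dots+J_m$. Then fewer than $|G|$ of the $J_i$ meet more than one coset of $G'$.
\end{lemma}
\begin{proof}
Passing to $G/G'$, we may assume that $G'=0$. Every partial sum then has trivial stabiliser. Adding a set with at least two elements to a set with trivial stabiliser strictly increases its size.
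\end{proof}

\begin{proposition}\label{prop:sat}
We have $I(x)+\sA_0^\perp=I(x)$ for all but $o(B^2(\log B)^{-\Delta(\pi)})$ of the points $x\in U(\QQ)$ of height at most $B$.
\end{proposition}
\begin{proof}
Let $x$ be an exception. Then $I(x)\neq\emptyset$, so $\bx$ avoids all the $Z_p(0)$. Also some $I_\theta(\sigma)$ meets two cosets of the stabiliser of $I(x)$. By Lemma \ref{lem:sumset}, the point $x$ has type $(\theta,\sigma)$ at fewer than $|\sA|$ primes.

There are finitely many types, so fix this one, and fix $z$. For $p\le z$, enlarge $Z_p(0)$ by the classes of type $(\theta,\sigma)$. Since $\sigma\in C_\theta(0)$, this adds $\gamma\log\log z+O(1)$ to \eqref{eq:dim}, where $\gamma>0$ is the density of the conjugacy class of $\sigma$. For $B\ge z$, Lemma \ref{lem:sieve} bounds the number of exceptions by
$$\ll\frac{(\log\log z)^{|\sA|}}{(\log z)^\gamma}\cdot\frac{B^2}{(\log B)^{\Delta(\pi)}},$$
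uniformly in $z$. Now let $z\to\infty$.
\end{proof}

\section{The distribution of the sum of local invariants}\label{sec:dist}

In this section $\sB\subset\sA$ is admissible and $T\supset S$ is a finite set of places.

\subsection{Reciprocity}
Let $\mathcal X_T$ be the set of primitive vectors $\bx$ above $U(\QQ)$ such that, for each $\theta\in\Theta_1$, the integer $L_\theta(\bx)^T$ is squarefree and all its prime factors have Frobenius in $C_\theta(\sB)$. For $\bx\in\mathcal X_T$ put
$$\Phi_T(\bx)=\sum_{\theta\in\Theta}\sum_{\fp\notin T}v_\fp(L_\theta(\bx))\,\varphi_\theta(\Frob_\fp)\in\sB^\vee,$$
where $\fp$ runs over the primes of $k_\theta$ which divide $L_\theta(\bx)$ and do not lie above $T$. Write $I_T=\sum_{v\in T}I_v$. Lemmas \ref{lem:local} and \ref{lem:higher} give
\begin{equation}\label{eq:decomp}
I(x)|_\sB\supset I_T(x)|_\sB+\Phi_T(\bx),
\end{equation}
with equality if the fibres over $\Theta\setminus\Theta_1$ are reduced.

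Let $\sE$ be the group of pairs $(\alpha,\bchi)$, where $\alpha\in\sB$ and $\bchi=(\chi_\theta)_{\theta\in\Theta}$ is a family of continuous characters $\chi_\theta:\Gamma_\theta\to\QQ/\ZZ$ with
$$\chi_\theta(\sigma)=\langle\alpha,\varphi_\theta(\sigma)\rangle\qquad\text{for all }\sigma\in C_\theta(\sB).$$
Each $C_\theta(\sB)$ is a non-empty union of cosets of $\Gal(\bar k_\theta/K_\theta)$, on which $\varphi_\theta$ is constant. So $\chi_\theta$ factors through $\Gal(K_\theta/k_\theta)$. In particular $\sE$ is finite and each $\chi_\theta$ is unramified outside $S$.

Let $\widetilde U\subset\mathbb A^2\setminus0$ be the cone over $U$. For $\by\in\prod_{v\in T}\widetilde U(\QQ_v)$ put
$$[\chi_\theta,\by]=\sum_{v\in T}\sum_{w\mid v}\inv_w(\chi_\theta,L_\theta(\by_v)),\qquad[\bchi,\by]=\sum_{\theta\in\Theta}[\chi_\theta,\by].$$
These functions are locally constant, and they do not change if $\by_\infty$ is scaled by a positive real number. For a primitive integer vector $\bx$, the reciprocity law in $k_\theta$ reads
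\begin{equation}\label{eq:rec}
\sum_{\fp\notin T}v_\fp(L_\theta(\bx))\chi_\theta(\Frob_\fp)=-[\chi_\theta,\bx].
\end{equation}
We call $a\in\sB^\vee$ \emph{compatible} with $\by$ if
$$\langle\alpha,a\rangle=[\bchi,\by]\qquad\text{for all }(\alpha,\bchi)\in\sE.$$
By \eqref{eq:rec}, the element $-\Phi_T(\bx)$ is compatible with $\bx$. We next show that this is the only constraint on $\Phi_T$.

\subsection{Equidistribution}
Call a $T$-box \emph{small} if it lies in $\prod_{v\in T}\widetilde U(\QQ_v)$, and if the $I_v$ for $v\in T$ and all the functions $[\chi_\theta,\cdot]$ arising from $\sE$ are constant on it.

\begin{proposition}\label{prop:equi}
There is a constant $c_T>0$ such that, for each small $T$-box $\Omega$ and each $a\in\sB^\vee$ compatible with $\Omega$,
$$\#\{\bx\in\Omega(B)\cap\mathcal X_T:\Phi_T(\bx)=-a\}\sim c_T\vol(\Omega)\frac{B^2}{(\log B)^{\Delta(\sB)}}.$$
\end{proposition}
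\begin{proof}
By orthogonality the count equals
$$\frac1{|\sB|}\sum_{\alpha\in\sB}\mathrm e(\langle\alpha,a\rangle)\sum_{\bx\in\Omega(B)\cap\mathcal X_T}\mathrm e(\langle\alpha,\Phi_T(\bx)\rangle).$$
Fix $\alpha$. For $\theta\notin\Theta_1$ the function $\chi_\theta=\langle\alpha,\varphi_\theta\rangle$ is a character. By \eqref{eq:rec}, this $\theta$ contributes the constant factor $\mathrm e(-[\chi_\theta,\Omega])$ to the inner summand.

For $\theta\in\Theta_1$, let $\rho_\theta$ be the $T$-detector whose class function is $\mathrm e(\langle\alpha,\varphi_\theta\rangle)$ on $C_\theta(\sB)$ and $0$ elsewhere. After removing the constant factors, the inner sum is that of Theorem \ref{thm:frob} for the $\rho_\theta$, with $\Delta=\Delta(\sB)$. The functions $|\rho_\theta|$, and hence the constant $c$ there, do not depend on $\alpha$.

The set $E(\rho_\theta)$ consists of the $\mathrm e(\chi_\theta)$ with $\chi_\theta=\langle\alpha,\varphi_\theta\rangle$ on $C_\theta(\sB)$. By reciprocity, $\mathrm e(\chi_\theta)^T(L_\theta(\Omega))=\mathrm e(-[\chi_\theta,\Omega])$. The count is therefore
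$$\Big(\frac{c\vol(\Omega)}{|\sB|}\sum_{(\alpha,\bchi)\in\sE}\mathrm e\big(\langle\alpha,a\rangle-[\bchi,\Omega]\big)+o(1)\Big)\frac{B^2}{(\log B)^{\Delta(\sB)}}.$$
Every term of the sum is $1$ by compatibility. So we may take $c_T=c|\sE|/|\sB|$.
\end{proof}

\subsection{Conclusion}
For a non-empty subset $J\subset\sB^\vee$, put
$$N(\sB,J,B)=\#\{x\in U(\QQ):H(x)\le B,\ I(x)|_\sB=J\}.$$

\begin{proposition}\label{prop:J}
Let $\sB$ be admissible, and suppose that the fibres over $\Theta\setminus\Theta_1$ are reduced.
\begin{enumerate}
\item If $I(x')|_\sB=J$ for some $x'\in U(\QQ)$, then $N(\sB,J,B)\gg B^2(\log B)^{-\Delta(\sB)}$.
\item If $|J|=1$ or $\sB=\sA_0$, then there is a constant $c(\sB,J)\ge0$ with
$$N(\sB,J,B)=(c(\sB,J)+o(1))\frac{B^2}{(\log B)^{\Delta(\sB)}}.$$
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take $T$ so large that every $L_\theta(\bx')$ is a unit outside $T$. Then $\bx'\in\mathcal X_T$ and $\Phi_T(\bx')=0$, so $0$ is compatible with $\bx'$. Scale the real component of $\bx'$ into $(-1,1)^2$, and take a small box around the resulting point. By the case of equality in \eqref{eq:decomp}, the vectors counted by Proposition \ref{prop:equi} with $a=0$ satisfy $I(x)|_\sB=I_T(x')|_\sB=J$.

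(2) Under either hypothesis, every $x$ that we count avoids all the $Z_p(\sB)$. Let $T=S\cup\{p\le z\}$. By \eqref{eq:dim} and Corollary \ref{cor:tail}, we may restrict to $\bx\in\mathcal X_T$ with an error $O(z^{-1}B^2(\log B)^{-\Delta(\sB)})$.

Let $\mathcal D_T$ be the product of $[-1,1]^2$ with the sets of primitive vectors in $\ZZ_p^2$, for $p\in T$. The points of $\mathcal D_T$ with a component outside $\widetilde U$ form a compact null set. Given $\varepsilon>0$, a fine enough grid therefore divides $\mathcal D_T$ into boxes which are all small, apart from some of total volume at most $\varepsilon$. The exceptional boxes contribute $O_T(\varepsilon B^2(\log B)^{-\Delta(\sB)})$ for large $B$, by Lemma \ref{lem:sieve}. The boundaries contribute $O(B)$.

In a small box, \eqref{eq:decomp} shows that $I(x)|_\sB=J$ is a condition on $\Phi_T(\bx)$ alone, and Proposition \ref{prop:equi} applies. Let $\varepsilon\to0$. The upper and lower limits of $N(\sB,J,B)B^{-2}(\log B)^{\Delta(\sB)}$ are then both within $O(1/z)$ of
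\begin{equation}\label{eq:const}
\frac{c_T}2\int_{\mathcal D_T}\#\{a\text{ compatible with }\by:\ I_T(\by)|_\sB=J+a\}\,\mathrm d\by.
\end{equation}
So they coincide, and $c(\sB,J)$ is the limit of \eqref{eq:const} as $z\to\infty$.
\end{proof}

\section{Fibres with no Brauer--Manin obstruction}\label{sec:sol}

\subsection{Proof of Theorem \ref{thm:order}}
The upper bound is \eqref{eq:LS}. If $V_\theta$ is split, then $C_\theta(\sA_0)=C_\theta(0)=\Gamma_\theta$. So Lemma \ref{lem:higher}(1) shows that $\sA_0$ is admissible under the hypotheses of Theorem \ref{thm:order}. It thus suffices to prove the following.

\begin{theorem}\label{thm:general}
Let $\pi:V\to\PP^1$ be a pencil for which $\sA_0$ is admissible and $V(\Ad)^{\Br}\neq\emptyset$. Then $\NBr(\pi,B)\gg B^2(\log B)^{-\Delta(\pi)}$.
\end{theorem}
\begin{proof}
We apply \S\ref{sec:dist} with $\sB=\sA_0$. Let $\widetilde V=V_U\times_U\widetilde U\cong V_U\times\mathbb G_{\mathrm m}$. The classes
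$$b_{\alpha,\bchi}=\alpha-\sum_{\theta\in\Theta}\cores_{k_\theta/\QQ}(\chi_\theta,L_\theta(\bx)),\qquad(\alpha,\bchi)\in\sE,$$
form a finite subgroup of $\Br\widetilde V$. The variety $\widetilde V$ is open in $V\times\PP^1$, whose Brauer--Manin set is non-empty because $\Br(V\times\PP^1)=\Br V$.

We use Harari's formal lemma \cite[Cor.~2.6.1]{Har94} in the following form. Let $X$ be a smooth projective variety with non-empty Brauer--Manin set, and take a finite subgroup of the Brauer group of a dense open $X^0\subset X$. Then there are a finite set $T\supset S$ and points of $X^0(\QQ_v)$, for $v\in T$, at which the local invariants of each class in the subgroup sum to zero.

We obtain $(P_v,\by_v)\in\widetilde V(\QQ_v)$, for $v\in T$, with
\begin{equation}\label{eq:formal}
\sum_{v\in T}\inv_v\alpha(P_v)=[\bchi,\by]\qquad\text{for all }(\alpha,\bchi)\in\sE.
\end{equation}
Multiply all the $\by_v$ by a $T$-unit $\lambda\in\QQ^*$ which makes each $\by_p$ primitive. This does not change $[\bchi,\by]$, by reciprocity, since $(\chi_\theta,\lambda)$ is trivial outside $T$. Then scale $\by_\infty$ into $(-1,1)^2$ by a positive real number, and let $\Omega$ be a small box around $\by$.

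The left side of \eqref{eq:formal} defines an element $a\in I_T(\Omega)|_{\sA_0}$ which is compatible with $\Omega$. By Proposition \ref{prop:equi} and \eqref{eq:decomp}, there are $\gg B^2(\log B)^{-\Delta(\pi)}$ points $x$ of height at most $B$ with $0\in I(x)|_{\sA_0}$. By Proposition \ref{prop:sat}, almost all of them have $0\in I(x)$. We conclude by \eqref{eq:thin}.
\end{proof}

\begin{remark}
Theorem \ref{thm:general} allows some non-split fibres over points of higher degree. For example, suppose that all fibres over such points are pseudo-split and that $\sA_0$ comes from $\Br\QQ(t)$. Then each $\varphi_\theta$ is given by residues on $\PP^1$, so $\sA_0$ is admissible. We do not cover \cite[Ex.~1.7]{LM}, where $\varphi_\theta$ is not a homomorphism.
\end{remark}

\subsection{Proof of Theorem \ref{thm:asymp}}
By \eqref{eq:thin} and Proposition \ref{prop:sat},
\begin{align*}
\Nloc(\pi,B)&=\sum_{J\ne\emptyset}N(\sA_0,J,B)+O(1),\\
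\NBr(\pi,B)&=\sum_{J\ni0}N(\sA_0,J,B)+o(B^2(\log B)^{-\Delta(\pi)}).
\end{align*}
Proposition \ref{prop:J}(2) gives both asymptotic formulae, with
\begin{equation}\label{eq:cs}
c_{\mathrm{loc}}=\sum_{J\ne\emptyset}c(\sA_0,J),\qquad c_{\mathrm{Br}}=\sum_{J\ni0}c(\sA_0,J).
\end{equation}
Theorem \ref{thm:order} shows that $c_{\mathrm{Br}}>0$. \qed

\subsection{Verification of Example \ref{ex:half}}\label{sec:example}
The fibres are birational to torsors under a torus, so $N=\NBr+O(1)$ by \cite{San81}. By \cite{CT14} we may take $\sA$ to be generated by $\alpha=(x_1^2-13x_2^2,17)$.

At each place one of $13$, $17$, $221$ is a square, so every fibre is everywhere locally soluble. If $13\in\QQ_v^{*2}$, then the second and third factors are norms from $\QQ_v(\sqrt{17})$, and $\alpha$ takes the constant value $(P(t),17)$. Otherwise $17$ or $221$ is a square, and $\alpha$ vanishes. Thus every $I_v(x)$ has one element and $\sA_0=\sA$.

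At a root $\theta$ of $P$, we have $\varphi_\theta(\sigma)\ne0$ exactly when $\sigma$ fixes $\sqrt{13}$ and moves $\sqrt{17}$. This is not a homomorphism, so $\sE=0$ and both elements of $\sA^\vee$ are compatible with every $\by$. Hence \eqref{eq:const} is the same for the two one-element sets $J$, and zero for $J=\sA^\vee$. So $c_{\mathrm{Br}}=c_{\mathrm{loc}}/2$.

\section{Failures of the Hasse principle}\label{sec:fail}

\subsection{Proof of Theorem \ref{thm:fail}}
(1) By \eqref{eq:thin}, it suffices to count the $x\in U(\QQ)$ with $I(x)\ne\emptyset$ and $0\notin I(x)$. Given such an $x$, let $\sB$ be the annihilator of the stabiliser of $I(x)$. Then $I(x)$ is a union of cosets of $\sB^\perp$, so $0\notin I(x)|_\sB$ and $\sB$ obstructs $V_x$. After discarding finitely many $x$, the group $\sB$ therefore obstructs infinitely many fibres, and $\Delta(\sB)\ge\omega(\pi)$.

By Lemma \ref{lem:sumset}, the set $I_p(x)|_\sB$ has more than one element for fewer than $|\sA|$ primes. So $\bx$ reduces into $Z_p(\sB)$ for fewer than $|\sA|$ primes. Now apply Lemma \ref{lem:sieve} with $z=\infty$, using \eqref{eq:dim}, and sum over $\sB$.

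(2) Let $\sB$ attain the minimum defining $\omega(\pi)$. Since $C_\theta(\sA)\subset C_\theta(\sB)$, the hypotheses and Lemma \ref{lem:higher}(1) show that $\sB$ is admissible. Choose $x'\in U(\QQ)$ such that $\sB$ obstructs $V_{x'}$, and apply Proposition \ref{prop:J}(1) with $J=I(x')|_\sB$.

(3) By \eqref{eq:cs}, we have $c_{\mathrm{Br}}<c_{\mathrm{loc}}$ if and only if $c(\sA_0,J)>0$ for some non-empty $J$ with $0\notin J$. By Proposition \ref{prop:J}(1), this holds if and only if $\sA_0$ obstructs infinitely many fibres. By \eqref{eq:A0}, that is equivalent to $\omega(\pi)=\Delta(\pi)$. \qed

\subsection{Proof of Theorem \ref{thm:hom}}
For $\alpha\in\sA$, let $O_\alpha$ be the set of $x\in U(\QQ)$ such that $I(x)\ne\emptyset$ and $\alpha$ is a non-zero constant on $I(x)$. Such fibres are obstructed. We claim that
\begin{equation}\label{eq:union}
\Nobs(\pi,B)=\#\Big\{x\in\bigcup_{\alpha\in\sA}O_\alpha:H(x)\le B\Big\}+O(B).
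\end{equation}
In case (b), the elements of $I(x)$ vanish on the classes coming from $\Br\QQ(t)$. So $I(x)$ lies in a group of order $2$, and the claim follows from \eqref{eq:thin}.

In case (a), all but finitely many fibres are birational to homogeneous spaces of the same kind. Suppose that such a space has points everywhere locally but no rational point. By \cite[Thm.~2.2]{Bor96}, it carries an algebraic Brauer class which becomes constant over every $\QQ_v$ and whose invariants have non-zero sum. Such a class is unramified \cite[Lem.~6.1]{San81}, so it lies in $\Br V_x$. For $x$ outside a thin set it comes from $\sA$, up to $\Br\QQ$. This proves \eqref{eq:union}.

An intersection of sets $O_\alpha$ is a disjoint union of sets $\{x:I(x)|_\sB=\{a\}\}$, where $\sB$ is generated by the $\alpha$ involved and $a\ne0$. By inclusion--exclusion, the count in \eqref{eq:union} is an integral linear combination of the functions $N(\sB,\{a\},B)$ with $a\neq0$. It is also at least as large as each of them.

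Suppose that $\delta_\theta(\sB)=0$ for some $\theta\in\Theta_1$. The points counted by $N(\sB,\{a\},B)$ avoid all the $Z_p(\sB)$, so $L_\theta(\bx)^S$ is squareful. This leaves $O(B^{1/2})$ values for $L_\theta(\bx)$, and hence $N(\sB,\{a\},B)\ll B^{3/2}$.

Otherwise $\sB$ is admissible, by (R) and Lemma \ref{lem:higher}(1). Proposition \ref{prop:J} then shows that $N(\sB,\{a\},B)$ is either identically zero, or asymptotic to a positive multiple of $B^2(\log B)^{-\Delta(\sB)}$.

If the last possibility never occurs, then $\Nobs(\pi,B)\ll B^{3/2}$. If it does, choose such a pair $(\sB,a)$ with $\Delta(\sB)$ minimal. The linear combination gives $\Nobs(\pi,B)=(c+o(1))B^2(\log B)^{-\Delta(\sB)}$, and $c\ge c(\sB,\{a\})>0$. \qed

\subsection{Proof of Corollary \ref{cor:norm}}
Over the open set $P\neq0$ of $\mathbb A^1$, the equation defines a torsor under the norm one torus of $E$. Its contracted product with a smooth projective equivariant compactification of this torus is a smooth projective family. By resolution of singularities this extends to a pencil whose singular fibres lie over rational points.

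A torsor under a torus has a rational point if and only if a smooth compactification has non-empty Brauer--Manin set \cite{San81}. The corollary thus follows from Theorems \ref{thm:asymp} and \ref{thm:hom}. \qed

\end{document}
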